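\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\XXX}{\mathcal{X}}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Minimal sufficient statistics for nonstochastic objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A sufficient statistic for a finite object is called strong
  if a short total program computes it from the object.
  Without this requirement,
  the minimal sufficient statistic of a nonstochastic object
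  may describe nothing but the halting problem.
  This paper shows that every object has a statistic that is minimal among the strong ones.
  For objects of complexity at most $n$ and for $\epsilon\ge\log n$,
  a single strong sufficient statistic can be computed by short total programs
  from all $\epsilon$-strong $\epsilon$-sufficient statistics,
  with all errors $O(\sqrt{n\epsilon})$.
  This accuracy is optimal to within a constant factor:
  below it, the objects having no minimal statistic of accuracy $g$
  have universal measure $2^{-g+O(\log n)}$.
  The existence proof rests on a Rao--Blackwell theorem for individual objects.
  The results answer questions of Vereshchagin and Shen
  on merging and uniqueness of strong sufficient statistics,
  and all of them are structure-free.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Algorithmic statistics began with Kolmogorov's proposal,
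made in talks of 1973--74,
to explain a finite object by a finite set containing it
\cite{Kolmogorov:1974}; see \cite{Semenov/etal:2024} for the history.
The set is a \emph{sufficient statistic}
if describing the set, and then the position of the object in it,
is about as economical as describing the object directly.
The position can then be discarded as noise.
The objects that have a simple sufficient statistic
are, essentially, those that Kolmogorov later called stochastic.

Vovk \cite{Vovk:2026a} has recently measured the remaining, nonstochastic, objects
in a structure-free setting, where objects have complexities but no lengths
(see also \cite{Vovk:2026b}).
He shows that they are frequent under the universal measure
and that, among the objects of complexity at most $n$,
a fraction $2^{-\alpha+O(\log n)}$ have no good model of complexity at most $\alpha$.
Counting these objects leaves open what statistics can say about any one of them.
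The classical ideal is to reduce the data to a \emph{minimal} sufficient statistic,
one that is a function of every other.
For dominated statistical models its existence was established
by Lehmann and Scheff\'e \cite{Lehmann/Scheffe:1950} and Bahadur \cite{Bahadur:1954}.
This paper proves the corresponding theorem for individual objects.

The obvious definition, a sufficient statistic of least complexity,
is known to be degenerate.
Such a statistic can always be taken to be a block
in the enumeration of the objects of bounded complexity,
and the information in the block is that of an initial segment of Chaitin's number
(\cite{Gacs/etal:2001,Vereshchagin/Vitanyi:2004}, \cite[Sect.~4]{Vereshchagin/Shen:2017}).
Entirely different data thus get equivalent statistics.
Vereshchagin \cite{Vereshchagin:2016} traced the problem to a lost feature of the classical notion:
a statistic is a function defined on all possible data.
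He called a model \emph{strong} if it is computed from the object by a short \emph{total} program.

Vereshchagin proved that a strong statistic
that happens to have the least complexity among all sufficient statistics
is computed by a short total program from any other.
He also constructed ``strange'' objects,
for which no strong statistic is that simple.
Milovanov \cite{Milovanov:2016} developed the theory for ``normal'' objects,
those for which strong models are as good as arbitrary ones.
These results do not say whether, for a general object,
different ways of removing noise by total programs can be reconciled.
The survey by Vereshchagin and Shen \cite[Sect.~7]{Vereshchagin/Shen:2017}
asks whether two strong sufficient statistics can be merged into one
and whether the minimal strong sufficient statistic is unique.

Our first key result, Theorem~\ref{thm:main} in Sect.~\ref{sec:main},
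reconciles all strong sufficient statistics of an arbitrary object at once.
Its error term is a square root rather than the customary logarithm.
The second key result, Theorem~\ref{thm:measure} in Sect.~\ref{sec:measure},
shows that the square root is the truth,
and it determines the universal measure of the objects
for which a given better accuracy is unattainable.
Section~\ref{sec:merging} states the analogue of the Rao--Blackwell theorem
that underlies Theorem~\ref{thm:main}
and answers the questions of Vereshchagin and Shen.
Proofs, preceded by an account of the methods and their sources,
are in Appendix~\ref{app:proofs}.

Objects are the elements of a set $\XXX$ in computable bijection with $\N$.
We also fix a computable bijection between objects and finite sets of objects,
so that either can be read as the other.
We write $\log$ for binary logarithm,
$K$ for prefix complexity, $C$ for plain complexity,
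and $\m$ for the universal measure, $\m(\omega)=\Theta(2^{-K(\omega)})$;
see \cite{Shen/etal:2017book} for their standard properties.
Programs are binary strings in a fixed language
that simulates any other by adding a constant prefix.
A program is \emph{total} if it halts on every object,
and the \emph{total conditional complexity} $\CT(y\mid x)$
is the least length of a total program mapping $x$ to $y$.
Like $K$ and $C$, it is invariant under computable permutations of $\XXX$
to within an additive constant.
The integer $n\ge2$ always bounds the complexity of an object, never its length,
and so our statements are structure-free in the sense of \cite{Vovk:2026a}.

\section{Existence of minimal statistics}
\label{sec:main}

A \emph{model} for an object $\omega$ is a finite set $A\ni\omega$.
Its \emph{redundancy}
\[
  \rho(\omega,A):=K(A)+\log\left|A\right|-K(\omega)
\]
is bounded below by a constant.
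The model $A$ is
\begin{itemize}
\item
  \emph{$\epsilon$-sufficient} if $\rho(\omega,A)\le\epsilon$;
\item
  \emph{$\epsilon$-strong} if $\CT(A\mid\omega)\le\epsilon$;
\item
  an \emph{$\epsilon$-statistic} if it is both $\epsilon$-sufficient and $\epsilon$-strong.
\end{itemize}
For example, let $\omega=(y,z)$ have complexity at most $n$,
where $z\in\{0,1\}^l$ is random given $y$.
Then $\{y\}\times\{0,1\}^l$ is an $O(\log n)$-statistic,
however nonstochastic $y$ may be.

We say that $A$ is an \emph{$(\epsilon,g)$-minimal statistic} for $\omega$
if $A$ is a $g$-statistic for $\omega$ and
\[
  \CT(A\mid B)\le g
  \quad\text{for every $\epsilon$-statistic $B$ for $\omega$}.
\]
This is the classical definition,
with ``function'' understood as ``short total program''.
The parameter $\epsilon$ is the accuracy of the statistics we are given,
and $g$ is the accuracy of the answer.

\begin{theorem}\label{thm:main}
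  There is a constant $c>0$ such that,
  for all $n$ and all integers $\epsilon\in[\log n,n]$,
  every object $\omega$ with $K(\omega)\le n$
  has an $(\epsilon,c\sqrt{n\epsilon})$-minimal statistic.
\end{theorem}

Nothing is assumed about $\omega$: it may be nonstochastic or strange.
For logarithmic $\epsilon$ the accuracy is $O(\sqrt{n\log n})$,
and it is $o(n)$ whenever $\epsilon=o(n)$.
The statistic that we construct contains a fraction at least $2^{-O(\sqrt{n\epsilon})}$
of the elements of every $\epsilon$-statistic.
This parallels the classical picture,
in which the minimal sufficient partition is coarser than all other sufficient partitions.

\section{The universal measure of objects without minimal statistics}
\label{sec:measure}

Let $\MMM_{n,\epsilon,g}$ be the set of all objects $\omega$ with $K(\omega)\le n$
that have no $(\epsilon,g)$-minimal statistic.
By Theorem~\ref{thm:main}, it is empty for $g\ge c\sqrt{n\epsilon}$.
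The next theorem covers smaller $g$.

\begin{theorem}\label{thm:measure}
  There is a constant $c>0$ such that,
  for all integers $n$, $\epsilon$, and $g$
  satisfying $c\log n\le\epsilon\le g\le\sqrt{n\epsilon}/c$,
  \begin{equation}\label{eq:measure}
    n^{-c}\,2^{-g}
    \le
    \m(\MMM_{n,\epsilon,g})
    \le
    n^{c}\,2^{-g}.
  \end{equation}
  The lower bound holds already for the set of objects of complexity at most $n$
  that have two $\epsilon$-statistics $B_1$ and $B_2$
  such that no $g$-statistic $A$ satisfies both $\CT(A\mid B_1)\le g$ and $\CT(A\mid B_2)\le g$.
\end{theorem}

Therefore, the accuracy in Theorem~\ref{thm:main}
has the right dependence on both $n$ and $\epsilon$,
and reconciling two statistics is as costly as reconciling all of them.

A simple sufficient statistic is trivially minimal,
and so the elements of $\MMM_{n,\epsilon,g}$ are nonstochastic;
this is the source of the upper bound in~\eqref{eq:measure}.
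The lower bound says that, to within a polynomial factor,
they are as likely as all objects of complexity at most $n$ that are nonstochastic at level $g$.
The two sets part ways when $g$ reaches the order $\sqrt{n\epsilon}$.
The nonstochastic objects keep their measure of about $2^{-g}$ until $g$ is close to $n$,
whereas the objects without minimal statistics disappear altogether.

\section{Merging and uniqueness}
\label{sec:merging}

The Rao--Blackwell theorem replaces an estimator
by a function of a sufficient statistic that is at least as good,
and strictly better if the estimator depended on noise.
The same can be done with strong models.

\begin{theorem}\label{thm:RB}
  There is a constant $c>0$ with the following property.
  Let $K(\omega)\le n$, let $\epsilon\in[\log n,n]$ be an integer,
  let $B$ be an $\epsilon$-statistic for $\omega$,
  and let $A$ be an $\epsilon$-strong model for $\omega$ with $\rho(\omega,A)\le n$.
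  Then $\omega$ has a $c\epsilon$-strong model $D$ such that
  \begin{gather*}
    \CT(D\mid B)\le c\epsilon,
    \qquad
    \rho(\omega,D)\le\rho(\omega,A)+c\epsilon,\\
    K(D)\le K(A)-\log\frac{\left|B\right|}{\left|A\cap B\right|}+c\epsilon.
  \end{gather*}
\end{theorem}

The merging question of \cite[Sect.~7]{Vereshchagin/Shen:2017}
can be stated, for $\epsilon\ge\log n$, as follows.
Given two $\epsilon$-statistics $A$ and $B$ for $\omega$,
is there an $O(\epsilon)$-statistic $D$ satisfying
\begin{gather}
  \log\left|D\right|
  \ge
  \log\left|A\right|+\log\left|B\right|-\log\left|A\cap B\right|-O(\epsilon),
  \label{eq:size}\\
  \CT(D\mid A)=O(\epsilon),
  \qquad
  \CT(D\mid B)=O(\epsilon)?
  \label{eq:both}
\end{gather}
The answer has three parts.
\begin{itemize}
\item
  Yes, if either one of the two conditions in~\eqref{eq:both} is dropped.
  Take $D$ from Theorem~\ref{thm:RB};
  then \eqref{eq:size} follows from $\log\left|D\right|\ge K(\omega)-K(D)-O(1)$
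  and the sufficiency of $A$.
\item
  No, if both conditions are kept, even without~\eqref{eq:size}.
  This is the last statement of Theorem~\ref{thm:measure}.
\item
  Yes, with all conditions kept,
  if each $O(\epsilon)$ is replaced by $O(\sqrt{n\epsilon})$.
  Take $D$ from Theorem~\ref{thm:main};
  then \eqref{eq:size} follows in the same way from the sufficiency of $A$ and $B$
  and the standard inequalities
  \begin{align*}
    K(D)&\le K(D\mid A)+K(D\mid B)+K(A)+K(B)-K(A,B)+O(\log n),\\
    K(\omega)&\le K(A,B)+\log\left|A\cap B\right|+O(1).
  \end{align*}
\end{itemize}

In the literature minimality usually means least complexity,
with some slack given to the competitors.
A statistic of least complexity among the strong ones
turns out to be minimal in our sense, with no square root.

\begin{corollary}\label{cor:unique}
  There is a constant $c>0$ with the following property.
  Let $\omega$, $n$, and $\epsilon$ be as in Theorem~\ref{thm:RB},
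  let $\delta\ge0$, and let $A$ be an $\epsilon$-statistic for $\omega$
  such that no $c\epsilon$-statistic for $\omega$ has complexity less than $K(A)-\delta$.
  Then $\CT(A\mid B)\le\delta+c\epsilon$ for every $\epsilon$-statistic $B$ for $\omega$.
  In particular, any two such $A$ are computed from each other
  by total programs of length at most $\delta+c\epsilon$.
\end{corollary}

\noindent
Unlike in \cite{Vereshchagin:2016}, $A$ is compared only with strong statistics,
and so the corollary applies to strange objects.

A sufficient statistic is itself an object and has its own models.
Our last result says that no strong model is lost
when the data are replaced by the statistic.

\begin{corollary}\label{cor:denoise}
  There is a constant $c>0$ such that,
  under the assumptions of Theorem~\ref{thm:RB},
  the object $B$ has a $c\epsilon$-strong model $A^*$
  with $K(A^*)\le K(A)+c\epsilon$ and $\rho(B,A^*)\le\rho(\omega,A)+c\epsilon$.
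\end{corollary}

\noindent
The closest earlier result is Milovanov's theorem \cite{Milovanov:2016}
that a strong minimal sufficient statistic of a normal string is normal,
with an error term containing the factor $\sqrt n$.
Corollary~\ref{cor:denoise} requires neither minimality nor normality
and has no such factor.

\section{Conclusion}

Every finite object can be reduced to a strong sufficient statistic
that is a function of all the others.
If the given statistics have accuracy $\epsilon$,
the best accuracy of the reduction that can be guaranteed at complexity $n$
is of order $\sqrt{n\epsilon}$.
A better accuracy $g$ fails on a set of universal measure about $2^{-g}$,
the same as for stochasticity.
Replacing one strong model by a function of one sufficient statistic,
on the other hand, always costs only $O(\epsilon)$.
All these results assume $\epsilon\ge\log n$.
What happens for smaller $\epsilon$,
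the range in which \cite{Vovk:2026a} separates finite sets from probability measures,
remains open.

\appendix
\section{Proofs}
\label{app:proofs}

The classical way of combining two sufficient statistics
is to average over them alternately \cite{Burkholder:1961}.
Our analogue of one averaging step enlarges a model
by adding the cells of a sufficient partition that it meets.
The object then lies in many enlarged models of the same complexity,
and Vereshchagin and Vit\'anyi
\cite{Vereshchagin/Vitanyi:2004,Vereshchagin/Vitanyi:2010}
showed how to turn many models into one simpler model
by marking a few of them as they are enumerated.
Their marks depend on the enumeration,
and so the resulting model need not be strong.

The main tool here, Lemma~\ref{lem:thin},
chooses the marks \emph{in advance}, by a total algorithm,
so that they serve every possible enumeration.
There are too many enumerations for a union bound.
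We reduce their number by sampling,
in the spirit of Maurey's empirical method \cite{Pisier:1981},
and the Lov\'asz local lemma removes any dependence on the size of the space.
Each averaging step then adds only $O(\epsilon)$ to the errors,
and we stop after about $\sqrt{n/\epsilon}$ steps;
a similar stopping rule is used in \cite{Milovanov:2016}.

For the lower bound we use the graph
in which two matrices are adjacent when their difference has rank at most one.
Its non-expanding sets $\{M\mid Mv=w\}$
are familiar from work on the 2-to-2 conjecture \cite{Barak/etal:2019},
but we need only elementary linear algebra.

\subsection{Thinning a family of sets}
\label{app:thin}

An indexed family $(Y_i)_{i\in J}$ of nonempty finite sets of objects is \emph{effective}
if a total algorithm, given an object,
outputs the finite list of all pairs $(i,Y_i)$ such that $Y_i$ contains it.
The \emph{multiplicity} of the family is the supremum of the lengths of these lists.
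Sets with different indices are counted separately.

\begin{lemma}\label{lem:thin}
  Let $N$, $k$, and $\Delta$ be positive integers, $k\le\Delta\le2^N$,
  and let $(Y_i)_{i\in J}$ be an effective family of multiplicity at most $\Delta$
  with $\left|Y_i\right|\le2^N$ for all $i$.
  Some of the sets can be marked so that the following holds.
  \begin{enumerate}[(i)]
  \item
    The marked sets form an effective family of multiplicity $O(N^3\Delta/k)$.
    Its algorithm can be computed from $N$, $k$, $\Delta$, and the algorithm for $(Y_i)$.
  \item
    For every $I\subseteq J$ with $\left|I\right|\le2^N$,
    the objects lying in at least $k$ of the sets $Y_i$, $i\in I$,
    can be covered by $O(N^2\left|I\right|/k)$ marked sets.
  \end{enumerate}
\end{lemma}

\noindent
The indices of the marked sets in (ii) need not belong to $I$;
indeed, $I$ may avoid the marks entirely.

\begin{proof}
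  Set $\ell:=N+8$, $L:=64\ell N$, and $\lambda:=(6N+3)L=O(N^3)$.
  Say that $Y_i$ \emph{catches} a set $T$ if $\left|Y_i\cap T\right|\ge\ell$.
  We will construct an effective marking such that:
  \begin{enumerate}[(a)]
  \item
    every object lies in at most $24\lambda\Delta/k$ marked sets;
  \item
    every object lying in at least $k$ of the sets $Y_i$ lies in a marked set;
  \item
    if $1\le\left|T\right|\le2^{2N}$ and at least $k\left|T\right|/L$ of the sets $Y_i$ catch $T$,
    then a marked set catches $T$.
  \end{enumerate}
  Call two objects \emph{neighbours} if they are equal or lie in a common $Y_i$.
  Each object has at most $2^{2N}$ neighbours.
  It suffices to ensure (c) for the sets $T$ that are connected in this graph.
  Indeed, $Y_i\cap T$ lies in a single connected component of $T$,
  so that both $\left|T\right|$ and the number of sets catching $T$
  are sums over the components.

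  First we satisfy any finite number of requirements.
  Mark the sets independently with probability $\min(1,\lambda/k)$.
  For a connected $T$ with $2\le\left|T\right|\le2^{2N}$,
  let $\EEE_T$ be the event that (c) fails for $T$.
  For a singleton $T$, for which (c) is vacuous,
  let $\EEE_T$ be the event that its element violates (b)
  or lies in more than $6\lambda\Delta/k$ marked sets.
  The probability of $\EEE_T$ is at most $e^{-\lambda\left|T\right|/L}$ in the first case
  and, by Chernoff's bound, at most $e^{-\lambda}+2^{-6\lambda}$ in the second.
  In both cases it is at most $2^{-\left|T\right|}w_T$,
  where $w_T:=2^{-(6N+2)\left|T\right|}$.

  A given object lies in at most $2^{4Nt}$ connected sets of size $t$
  (walk around a spanning tree),
  and so the sum of $w_{T'}$ over the connected $T'$ containing it is at most $2^{-2N-1}$.
  The event $\EEE_T$ is determined by the marks of the sets meeting $T$.
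  It shares such a set with $\EEE_{T'}$
  only if $T'$ contains a neighbour of an element of $T$.
  Over these $T'$ we have $\sum w_{T'}\le\left|T\right|/2$,
  and hence $\prod(1-w_{T'})\ge4^{-\sum w_{T'}}\ge2^{-\left|T\right|}$.
  Thus the probability of $\EEE_T$ is at most $w_T\prod(1-w_{T'})$.
  This is the hypothesis of the general local lemma \cite[Lemma~5.1.1]{Alon/Spencer:2016},
  by which any finitely many of the events $\EEE_T$ can be avoided simultaneously.

  Next we make the marking effective.
  Let $V_0:=\emptyset$, and let $V_t$ consist of the $t$th object
  and all objects within graph distance $2^{2N}$ of $V_{t-1}$.
  These finite sets are computable.
  The \emph{level} of an object is the least $t$ for which $V_t$ contains it;
  the levels of objects at distance at most $2^{2N}$ differ by at most~1.
  Let $W_t$ consist of the objects of levels $t$ and $t+1$,
  so that every connected $T$ in (c) is contained in some $W_t$.
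  For each $t$, find by exhaustive search
  a selection from the finitely many sets meeting $W_t$
  that has multiplicity at most $6\lambda\Delta/k$
  and satisfies (b) and (c) for the objects and connected sets in $W_t$.
  Such a selection exists by the previous paragraph.
  Mark the sets selected for at least one $t$.
  An object of level $u$ can lie in a set meeting $W_t$ only for $u-2\le t\le u+1$.
  This gives (a)--(c) and (i).

  It remains to deduce (ii).
  Let $U$ be a nonempty set of objects
  each of which lies in at least $k$ of the sets $Y_i$, $i\in I$;
  then $\left|U\right|\le2^{2N}$.
  Let $h$ be the largest size of the intersection of $U$ with a marked set;
  $h\ge1$ by (b).
  For $\theta\ge16\ell h$, let $G$ be the number of $i$ with $\left|Y_i\cap U\right|\ge\theta$.
  We claim that
  \begin{equation}\label{eq:heavy}
    G\theta\le k\left|U\right|/(4N).
  \end{equation}
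  Assume $G>0$, and form $T$ by including each element of $U$
  independently with probability $2\ell/\theta$.
  \begin{itemize}
  \item
    A given marked set catches $T$ with probability at most $(2\ell h/\theta)^{\ell}\le8^{-\ell}$.
    At most $2^{3N}$ sets meet $U$,
    and so the probability that some marked set catches $T$ is less than $1/4$.
  \item
    By Chebyshev's inequality,
    each of the $G$ sets fails to catch $T$ with probability at most $2/\ell\le1/4$.
    Hence more than half of them fail with probability at most $1/2$.
  \item
    We have $\left|T\right|>8\ell\left|U\right|/\theta$ with probability at most $1/4$.
  \end{itemize}
  Some $T$ avoids all three events.
  For this $T$, (c) gives $G/2<k\left|T\right|/L\le8\ell k\left|U\right|/(\theta L)$,
  which is~\eqref{eq:heavy}.

  Apply \eqref{eq:heavy} to the values $\theta=16\ell h\,2^t$, $t=0,1,\dots$,
  not exceeding $2^N$; there are at most $N$ of them.
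  We see that the terms of size at least $16\ell h$
  contribute at most $k\left|U\right|/2$
  to the sum $\sum_{i\in I}\left|Y_i\cap U\right|\ge k\left|U\right|$.
  Therefore, $16\ell h\left|I\right|\ge k\left|U\right|/2$,
  i.e., some marked set covers a fraction at least $k/(32\ell\left|I\right|)$ of $U$.
  The same applies to the uncovered part of $U$, and so on.
  Nothing is left after $\lceil64\ell N\left|I\right|/k\rceil$ steps,
  and this number is $O(N^2\left|I\right|/k)$ since $\left|I\right|\ge k$.
\end{proof}

The cover can be produced even when $I$ is only enumerated.

\begin{lemma}\label{lem:enum}
  In the setting of Lemma~\ref{lem:thin},
  given an enumeration of a set $I\subseteq J$ with $\left|I\right|\le2^N$,
  one can enumerate $O(N^3\left|I\right|/k)$ marked sets
  that cover every object lying in more than $(N+2)(k-1)$ of the sets $Y_i$, $i\in I$.
\end{lemma}

\begin{proof}
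  For each $t\in\{0,\dots,N\}$,
  cut the enumeration into consecutive blocks of $2^tk$ indices.
  Whenever a block is completed,
  find and output the $O(N^22^t)$ marked sets
  that Lemma~\ref{lem:thin}(ii) provides for it.
  Each $t$ contributes $O(N^2\left|I\right|/k)$ sets.
  The binary expansion of $\lfloor\left|I\right|/k\rfloor$ splits $I$
  into at most $N+1$ complete blocks and at most $k-1$ further indices.
  An object as in the statement therefore lies in at least $k$ sets of one complete block.
\end{proof}

\subsection{A hierarchy of strong models}
\label{app:hierarchy}

For a function $f$ from objects to finite sets,
the \emph{$f$-cell} of an object $x$
is $\{x'\in f(x)\mid f(x')=f(x)\}$ if $x\in f(x)$, and $\{x\}$ otherwise.
The $f$-cells partition the objects into finite sets, on each of which $f$ is constant.
If $f$ is total computable and $x\in f(x)$,
the cell of $x$ is a subset of $f(x)$ computable from $f(x)$ and a program for $f$.

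Fix $\omega$ with $K(\omega)\le n$ and an integer $\epsilon\in[\log n,n]$.
Set $\eta:=c_1\epsilon$, where $c_1$ is a large integer constant.
We may assume that
\begin{equation}\label{eq:eta}
  \eta\le n/100.
\end{equation}
Otherwise $n=O(\epsilon)$,
and Theorems~\ref{thm:main} and~\ref{thm:RB} and their corollaries are trivial:
use the models $\{\omega\}$ and $\{B\}$
and the inequality $\CT(y\mid x)\le K(y)+O(1)$.
In this subsection the constants implicit in $O(\cdot)$ do not depend on $c_1$,
because $\eta\le n$ is given to our algorithms as a parameter of $O(\log n)$ bits.
We choose $c_1$ larger than all of them.

The total programs of length at most $\epsilon$ cannot be listed,
but one of them can stand in for the list.
Let $\pi_0$ be the one with the longest running time on $\omega$
(or a fixed total program if there are none).
For every program $\pi$ of length at most $\epsilon$,
let $f_\pi(x)$ be the output of $\pi$ on $x$
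if $\pi$ halts on $x$ no later than $\pi_0$ does,
and let $f_\pi(x):=\emptyset$ otherwise.
All $f_\pi$ are total and computable from $\pi$ and $\pi_0$.
Every $\epsilon$-strong model for $\omega$ equals $f_\pi(\omega)$ for some $\pi$.

We now define effective families $\FFF_0,\FFF_1,\dots$,
with $\FFF_j$ of multiplicity at most $2^{\mu_j}$, where
\[
  \mu_j:=2\eta(j+1).
\]
The family $\FFF_0$ consists of all singletons and all cells of all $f_\pi$.
Suppose $\FFF_j$ has been defined and $\mu_j\le n$.
Fix $\pi$ and $r\in\{0,\dots,2n\}$.
For $A\in\FFF_j$, let $Y_A$ be the union of the $f_\pi$-cells $\Gamma$ satisfying
\begin{equation}\label{eq:share}
  2^{-r-1}\left|\Gamma\right|
  <
  \left|A\cap\Gamma\right|
  \le
  2^{-r}\left|\Gamma\right|.
\end{equation}
Let $J$ be the decidable set of all $A\in\FFF_j$
with $\left|A\right|\le2^{3n}$ and $Y_A\ne\emptyset$.
The family $(Y_A)_{A\in J}$ is effective.
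By the left inequality in~\eqref{eq:share},
$\left|Y_A\right|\le2^{r+1}\left|A\right|$,
and the multiplicity is at most $\Delta:=2^{\mu_j+r+1}$.
Apply Lemma~\ref{lem:thin} with
\[
  N:=6n,
  \qquad
  k:=\bigl\lceil2^{r-\eta}/(N+2)\bigr\rceil.
\]
Let $\FFF_{j+1}$ consist of the marked sets $Y_A$ obtained for all $\pi$ and $r$.
Its multiplicity is at most
\[
  2^{\epsilon+1}(2n+1)\,O(N^3\Delta/k)
  \le
  2^{\mu_j+\eta+O(\epsilon)}
  \le
  2^{\mu_{j+1}},
\]
as required.
The algorithm for $\FFF_j$ is determined by $n$, $\epsilon$, $\eta$, $\pi_0$, and $j$.
This is $O(\epsilon)$ bits for every $j$,
which is what keeps the errors below from compounding.

\begin{lemma}\label{lem:total}
  If $A\in\FFF_j$ and a finite set $B$ meets $A$, then
  \[
    \CT(A\mid B)
    \le
    \mu_j+\log\frac{\left|B\right|}{\left|A\cap B\right|}+O(\epsilon).
  \]
  In particular, $\CT(A\mid x)\le\mu_j+O(\epsilon)$ for all $x\in A$.
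\end{lemma}

\begin{proof}
  Given any finite set, we can list the members of $\FFF_j$ meeting it
  in decreasing order of the size of the intersection.
  In the list for $B$, the position of $A$
  is at most $2^{\mu_j}\left|B\right|/\left|A\cap B\right|$.
  The program that outputs the member in this position,
  or $\emptyset$ if the list is too short, is total.
  For the last statement take $B:=\{x\}$.
\end{proof}

The following lemma is the averaging step.

\begin{lemma}\label{lem:step}
  Let $\omega\in A\in\FFF_j$, where $\mu_j\le n$ and $\rho(\omega,A)\le2n$.
  Let $B=f_\pi(\omega)$ be an $\epsilon$-statistic for $\omega$,
  let $\Gamma\subseteq B$ be the $f_\pi$-cell of $\omega$,
  and set $r:=\lfloor\log(\left|\Gamma\right|/\left|A\cap\Gamma\right|)\rfloor$.
  Then $\left|\Gamma\right|\ge2^{-\eta}\left|B\right|$,
  and some $D\in\FFF_{j+1}$ is a union of $f_\pi$-cells, contains $\Gamma$, and satisfies
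  \[
    K(D)\le K(A)-r+2\eta,
    \qquad
    \rho(\omega,D)\le\rho(\omega,A)+3\eta.
  \]
\end{lemma}

\begin{proof}
  We have $r\le\log\left|B\right|\le2n$ and $K(A)+\log\left|A\right|\le3n$.
  Consider the family $(Y_{A'})_{A'\in J}$ built from $\FFF_j$ for these $\pi$ and $r$,
  and let
  \[
    I:=\{A'\in J\mid K(A')\le K(A)\}.
  \]
  Then $A\in I$, $\left|I\right|\le2^{K(A)}\le2^N$,
  and $I$ can be enumerated given $O(\epsilon)$ bits.
  Let $I'$ consist of those $A'\in I$ that satisfy \eqref{eq:share} for our cell $\Gamma$,
  and let $H$ be the set of the elements of $\Gamma$ covered by members of $I'$.
  The set $H$ contains $\omega$ and can be enumerated given $B$ and $O(\epsilon)$ bits.
  Since $B$ is $\epsilon$-sufficient,
  \[
    K(B)+\log\left|B\right|-\epsilon
    \le
    K(\omega)
    \le
    K(B)+\log\left|H\right|+O(\epsilon),
  \]
  and so $\left|\Gamma\right|\ge\left|H\right|\ge2^{-\eta}\left|B\right|\ge2^{-\eta}\left|\Gamma\right|$.

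  By the right inequality in~\eqref{eq:share},
  $\left|I'\right|\ge2^{r-\eta}>(N+2)(k-1)$.
  As $\omega\in Y_{A'}$ for all $A'\in I'$,
  one of the marked sets enumerated in Lemma~\ref{lem:enum}, say $D$, contains $\omega$.
  It is a union of $f_\pi$-cells and so contains $\Gamma$.
  Describing $D$ by its position in that enumeration gives
  \[
    K(D)
    \le
    K(A)-\log k+O(\epsilon)
    \le
    K(A)-r+2\eta.
  \]
  The index $A''$ of the marked set $D=Y_{A''}$ need not be $A$,
  and to bound $\left|D\right|$ we need $\left|A''\right|\le2\left|A\right|$.
  This is ensured by the following convention, which is part of the definition of $\FFF_{j+1}$.
  \emph{The set $J$ is split into the $3n+1$ classes with a given value of $\lfloor\log\left|A'\right|\rfloor$,
  and Lemma~\ref{lem:thin} is applied to each class separately.}
  The extra factor $3n+1$ in the multiplicity of $\FFF_{j+1}$ is absorbed by $2^{O(\epsilon)}$.
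  In the argument above $J$ stands for the class of $A$,
  which is specified by $O(\log n)$ bits.
  Thus $\left|D\right|\le2^{r+1}\left|A''\right|\le2^{r+2}\left|A\right|$,
  and $\rho(\omega,D)\le\rho(\omega,A)+2\eta+2\le\rho(\omega,A)+3\eta$.
\end{proof}

From now on $c_1$ is fixed, so that $\eta=O(\epsilon)$.

\subsection{Proof of Theorem~\ref{thm:main}}

Set $\delta:=\sqrt{n\eta}$ and $A_0:=\{\omega\}\in\FFF_0$;
then $\rho(\omega,A_0)\le\eta$ and $K(A_0)\le2n$.
Suppose $A_j\in\FFF_j$ has been chosen.
If, for $A:=A_j$, some $\epsilon$-statistic $B=f_\pi(\omega)$
has $r\ge\delta+2\eta$ in Lemma~\ref{lem:step},
let $A_{j+1}$ be the resulting set $D$.
Otherwise stop.

By induction,
\[
  K(A_j)\le2n-j\delta,
  \qquad
  \rho(\omega,A_j)\le(3j+1)\eta.
\]
The first inequality and \eqref{eq:eta} give $j\eta\le2\sqrt{n\eta}\le n/5$.
Hence $\mu_j\le n$ and $\rho(\omega,A_j)\le n$,
so that the lemma is applicable to every $A_j$ that we reach,
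and the process stops.

For the last set $A_j$, both $\mu_j$ and $\rho(\omega,A_j)$ are $O(\sqrt{n\epsilon})$.
By Lemma~\ref{lem:total}, $A_j$ is an $O(\sqrt{n\epsilon})$-statistic.
Since the process has stopped, every $\epsilon$-statistic $B$, with its cell $\Gamma$, satisfies
\[
  \left|A_j\cap B\right|
  \ge
  \left|A_j\cap\Gamma\right|
  \ge
  2^{-\delta-2\eta-1}\left|\Gamma\right|
  \ge
  2^{-\delta-3\eta-1}\left|B\right|.
\]
Lemma~\ref{lem:total} now gives $\CT(A_j\mid B)=O(\sqrt{n\epsilon})$.

\subsection{Proofs of Theorem~\ref{thm:RB} and Corollaries~\ref{cor:unique} and~\ref{cor:denoise}}

\begin{proof}[Proof of Theorem~\ref{thm:RB}]
  Write $A=f_{\pi'}(\omega)$ and $B=f_\pi(\omega)$,
  and let $A_0\subseteq A$ be the $f_{\pi'}$-cell of $\omega$.
  Then $A_0\in\FFF_0$ and, for a large $c_1$, $K(A_0)\le K(A)+\eta$;
  hence $\rho(\omega,A_0)\le\rho(\omega,A)+\eta\le2n$.
  Let $\Gamma$, $r$, and $D\in\FFF_1$ be given by Lemma~\ref{lem:step} for $A_0$ and $B$.
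  We obtain $\rho(\omega,D)\le\rho(\omega,A)+4\eta$ and
  \begin{equation}\label{eq:gain}
    K(D)\le K(A)-r+3\eta.
  \end{equation}
  Since $\left|\Gamma\right|\ge2^{-\eta}\left|B\right|$ and $A_0\cap\Gamma\subseteq A\cap B$,
  we have $r\ge\log(\left|B\right|/\left|A\cap B\right|)-\eta-1$.
  Finally, $\left|D\cap B\right|\ge\left|\Gamma\right|$,
  and so both $\CT(D\mid\omega)$ and $\CT(D\mid B)$ are $O(\epsilon)$ by Lemma~\ref{lem:total}.
\end{proof}

We keep this notation in the next two proofs.

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
  The set $D$ is an $O(\epsilon)$-statistic.
  For a large enough $c$, the assumption on $A$ and \eqref{eq:gain} give $r\le\delta+3\eta$.
  Hence $\left|A_0\cap B\right|\ge2^{-\delta-4\eta-1}\left|B\right|$,
  and $\CT(A_0\mid B)\le\delta+O(\epsilon)$ by Lemma~\ref{lem:total}.
  To get $A$, apply the total function $f_{\pi'}$ to the first element of $A_0$.
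\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:denoise}]
  Let $A^*$ be the set of the values of $f_\pi$
  on those $f_\pi$-cells in $D$ that have at least $2^{\lfloor\log\left|\Gamma\right|\rfloor}$ elements.
  It contains $B$ and is obtained from $D$ by a total program of length $O(\epsilon)$.
  Therefore, $\CT(A^*\mid B)=O(\epsilon)$ and $K(A^*)\le K(D)+O(\epsilon)\le K(A)+O(\epsilon)$.
  Since $\left|A^*\right|\le2\left|D\right|/\left|\Gamma\right|\le2^{\eta+1}\left|D\right|/\left|B\right|$,
  \[
    \rho(B,A^*)
    \le
    \rho(\omega,D)-\rho(\omega,B)+O(\epsilon)
    \le
    \rho(\omega,A)+O(\epsilon).
    \qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:measure}}

The constants implicit in $O(\cdot)$ below do not depend on the constant $c$ of the theorem,
which is chosen last.

\subsubsection*{Upper bound}

Suppose $K(\omega)\le n$ and $\omega$ has a model $A$
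with $C(A)\le\alpha\le n$ and $\log\left|A\right|\le C(\omega)$.
Then $\rho(\omega,A)\le\alpha+O(\log n)$,
and $\CT(A\mid x)\le\alpha+O(1)$ for all $x$.
For a suitable $\alpha=g-O(\log n)$, this model is $(\epsilon,g)$-minimal.
By \cite[Appendix~B]{Vovk:2026a},
at most $2^{t-\alpha+O(\log(t+1))}$ objects with $C(\omega)\le t$, $t\ge1$,
have no such model.
An object with $C(\omega)=t$ has universal measure $O(2^{-t})$,
and it remains to sum over $t\le n+O(1)$.

\subsubsection*{Lower bound}

Set
\[
  s:=\lfloor\epsilon/2\rfloor,
  \qquad
  q:=2^s,
  \qquad
  m:=6\lceil10g/s\rceil,
  \qquad
  \gamma:=q^{-m/6}\le2^{-10g}.
\]
These parameters take $O(\log n)$ bits to describe.
Let $\F$ be the field with $q$ elements,
and let $E$ be the set of all triples $\omega=(M,a,b)$,
where $M\in\F^{m\times m}$, $a,b\in\F^m$, and $b\ne0$.
Since $\log\left|E\right|\le3m^2s=O(g^2/\epsilon)$,
all elements of $E$ have complexity at most $n$ when $c$ is large.
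Define
\[
  M_1(\omega):=M,
  \quad
  M_2(\omega):=M+ab^{\top},
  \quad
  B_i(\omega):=\{\omega'\in E\mid M_i(\omega')=M_i(\omega)\}.
\]
For each $i\in\{1,2\}$, the sets $B_i(\omega)$ partition $E$
into classes of size $d:=q^m(q^m-1)$.
Our objects will be drawn from one of the sets
\[
  S_{v,w}:=\{(M,a,b)\in E\mid Mv=w,\ b^{\top}v=0\},
  \qquad
  v,w\in\F^m,\ v\ne0.
\]
All these sets have the same size, which is at least $q^{m^2-m}d/(2q)$.
On $S_{v,w}$ we have $M_1v=M_2v=w$.

Say that a partition of $E$ \emph{detects} $S_{v,w}$ at $\omega\in S_{v,w}$
if the class $\Gamma$ of $\omega$ satisfies
\begin{gather}
  \left|\Gamma\cap B_1(\omega)\right|\ge\gamma d,
  \qquad
  \left|\Gamma\cap B_2(\omega)\right|\ge\gamma d,
  \label{eq:common}\\
  \left|\Gamma\cap S_{v,w}\right|\ge\gamma\left|\Gamma\right|.
  \label{eq:inside}
\end{gather}

\begin{lemma}\label{lem:detect}
  Fix a partition of $E$.
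  Choose $(v,w)$ uniformly, and then $\omega\in S_{v,w}$ uniformly.
  The partition detects $S_{v,w}$ at $\omega$ with probability at most $(q+5)\gamma$.
\end{lemma}

\begin{proof}
  Every $\omega\in E$ lies in $S_{v,w}$ for exactly $q^{m-1}-1$ pairs $(v,w)$.
  Hence we may instead choose $\omega=(M,a,b)\in E$ uniformly,
  choose a uniform $v\ne0$ with $b^{\top}v=0$, and set $w:=Mv$.
  Let $\Gamma$ be the class of $\omega$,
  and let $\phi(\omega)$ be the fraction of $\omega'\in\Gamma$ that are \emph{close} to $\omega$,
  meaning that $\rank(M_1(\omega)-M_1(\omega'))<m/3$.

  Suppose first that $\phi(\omega)\le\gamma^2$.
  An $\omega'$ that is not close to $\omega$ belongs to $S_{v,w}$
  only if $v$ lies in a given subspace of dimension at most $2m/3$.
  This has probability at most $(q^{2m/3}-1)/(q^{m-1}-1)\le q\gamma^2$.
  By Markov's inequality, \eqref{eq:inside} holds
  with conditional probability at most $(1+q)\gamma$.

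  It remains to show that, in each class $\Gamma$,
  at most $4\gamma\left|\Gamma\right|$ elements satisfy both \eqref{eq:common} and $\phi>\gamma^2$.
  Fix $\omega'\in\Gamma$, and let us count the $\omega=(M,a,b)\in\Gamma$
  that satisfy \eqref{eq:common} and are close to $\omega'$.
  The matrices $Z_i:=M_i(\omega)-M_1(\omega')$ have rank at most $m/3$,
  and $Z_2-Z_1=ab^{\top}$.
  Adding $\pm ab^{\top}$ to a matrix increases its rank
  if $a$ is outside its column space and $b$ is outside its row space.
  This cannot happen for both $Z_1$ and $Z_2$.
  So, for some $i$, either $a$ is in the column space of $Z_i$ or $b$ is in its row space.
  For each $i$, \eqref{eq:common} leaves at most $\left|\Gamma\right|/(\gamma d)$ possible values of $M_i(\omega)$.
  Each value determines $Z_i$ and leaves at most $2q^{-2m/3}d=2\gamma^4d$ pairs $(a,b)$,
  and $M_i(\omega)$, $a$, and $b$ determine $\omega$.
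  Our count is therefore at most $4\gamma^3\left|\Gamma\right|$.
  Averaging over $\omega'$ shows that the sum of $\phi(\omega)$
  over the $\omega\in\Gamma$ satisfying \eqref{eq:common}
  is at most $4\gamma^3\left|\Gamma\right|$, and the claim follows.
\end{proof}

Each program $\pi$ of length at most $g$ that halts on all elements of $E$
defines a partition of $E$:
two distinct elements are in the same class
if $\pi$ maps them to the same finite set and this set contains both.
There are fewer than $2^{g+1}$ such programs,
and they can be listed once their number is known.
Since $2^{g+1}(q+5)\gamma\le1/4$,
Lemma~\ref{lem:detect} gives a pair $(v,w)$
such that, at three quarters or more of the elements of $S:=S_{v,w}$,
none of these partitions detects $S$.
Take the first such pair; then
\[
  K(v,w)\le g+O(\log n).
\]
At least half of the elements $\omega\in S$ are points of no detection
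and also satisfy $K(\omega\mid v,w)\ge\log\left|S\right|-2$.
Each has complexity at most $g+\log\left|S\right|+O(\log n)$,
and so their total universal measure is at least $2^{-g-O(\log n)}$.
Fix such an $\omega$ and write $B_i:=B_i(\omega)$.
We check that $\omega$ has the property in the last statement of the theorem.

The models $B_i$ are $O(\log n)$-strong.
As $M_i(\omega)v=w$, we have $K(B_i\mid v,w)\le(m^2-m)s+O(\log n)$.
Therefore,
\begin{equation}\label{eq:typical}
  K(\omega\mid B_i)
  \ge
  K(\omega\mid v,w)-K(B_i\mid v,w)-O(1)
  \ge
  \log d-s-O(\log n).
\end{equation}
By the symmetry of information,
$K(\omega)\ge K(B_i)+K(\omega\mid B_i)-O(\log n)$,
and so $\rho(\omega,B_i)\le s+O(\log n)$.
For a large $c$, both $B_1$ and $B_2$ are $\epsilon$-statistics.

Suppose that a $g$-statistic $A$ satisfies $\CT(A\mid B_i)\le g$ for $i=1,2$.
Let $\pi$ be a total program of length at most $g$ mapping $\omega$ to $A$,
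and let $\Gamma\subseteq A$ be the class of $\omega$ in its partition.
The set $\Gamma$ is computable from $A$, $\pi$, and the parameters.
Describing $\omega$ by its position in $\Gamma\cap B_i$ or in $\Gamma\cap S$, we obtain
\begin{align*}
  K(\omega\mid B_i)&\le2g+\log\left|\Gamma\cap B_i\right|+O(\log n),\\
  K(\omega)&\le K(A)+2g+\log\left|\Gamma\cap S\right|+O(\log n).
\end{align*}
The first inequality and \eqref{eq:typical} give
$\left|\Gamma\cap B_i\right|\ge2^{-3g-O(\log n)}d$.
The second inequality and the $g$-sufficiency of $A$ give
$\left|\Gamma\cap S\right|\ge2^{-3g-O(\log n)}\left|A\right|$.
For a large $c$ we have $2^{-3g-O(\log n)}\ge\gamma$,
and so \eqref{eq:common} and~\eqref{eq:inside} hold.
Thus the partition of $\pi$ detects $S$ at $\omega$,
contrary to the choice of $\omega$.

\begin{thebibliography}{99}

\bibitem{Alon/Spencer:2016}
N.~Alon and J.~H. Spencer.
\newblock \emph{The Probabilistic Method}.
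\newblock Wiley, fourth edition, 2016.

\bibitem{Bahadur:1954}
R.~R. Bahadur.
\newblock Sufficiency and statistical decision functions.
\newblock \emph{Annals of Mathematical Statistics}, 25:423--462, 1954.

\bibitem{Barak/etal:2019}
B.~Barak, P.~K. Kothari, and D.~Steurer.
\newblock Small-set expansion in shortcode graph and the 2-to-2 conjecture.
\newblock In \emph{Innovations in Theoretical Computer Science}, 2019.

\bibitem{Burkholder:1961}
D.~L. Burkholder.
\newblock Sufficiency in the undominated case.
\newblock \emph{Annals of Mathematical Statistics}, 32:1191--1200, 1961.

\bibitem{Gacs/etal:2001}
P.~G\'acs, J.~T. Tromp, and P.~M.~B. Vit\'anyi.
\newblock Algorithmic statistics.
\newblock \emph{IEEE Transactions on Information Theory}, 47:2443--2463, 2001.

\bibitem{Kolmogorov:1974}
A.~N. Kolmogorov.
\newblock Complexity of algorithms and objective definition of randomness (in Russian).
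\newblock \emph{Uspekhi Matematicheskikh Nauk}, 29(4):155, 1974.

\bibitem{Lehmann/Scheffe:1950}
E.~L. Lehmann and H.~Scheff\'e.
\newblock Completeness, similar regions, and unbiased estimation: Part~I.
\newblock \emph{Sankhy\=a}, 10:305--340, 1950.

\bibitem{Milovanov:2016}
A.~Milovanov.
\newblock Algorithmic statistics: normal objects and universal models.
\newblock In \emph{Computer Science --- Theory and Applications (CSR 2016)}. Springer, 2016.

\bibitem{Pisier:1981}
G.~Pisier.
\newblock Remarques sur un r\'esultat non publi\'e de B.~Maurey.
\newblock \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--81.

\bibitem{Semenov/etal:2024}
A.~Semenov, A.~Shen, and N.~Vereshchagin.
\newblock Kolmogorov's last discovery? (Kolmogorov and algorithmic statistics).
\newblock \emph{Theory of Probability and Its Applications}, 68:582--606, 2024.

\bibitem{Shen/etal:2017book}
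A.~Shen, V.~A. Uspensky, and N.~Vereshchagin.
\newblock \emph{Kolmogorov Complexity and Algorithmic Randomness}.
\newblock American Mathematical Society, 2017.

\bibitem{Vereshchagin:2016}
N.~Vereshchagin.
\newblock Algorithmic minimal sufficient statistics: a new approach.
\newblock \emph{Theory of Computing Systems}, 58:463--481, 2016.

\bibitem{Vereshchagin/Shen:2017}
N.~Vereshchagin and A.~Shen.
\newblock Algorithmic statistics: forty years later.
\newblock In \emph{Computability and Complexity}, pages 669--737. Springer, 2017.
\newblock arXiv:1607.08077.

\bibitem{Vereshchagin/Vitanyi:2004}
N.~Vereshchagin and P.~M.~B. Vit\'anyi.
\newblock Kolmogorov's structure functions and model selection.
\newblock \emph{IEEE Transactions on Information Theory}, 50:3265--3290, 2004.

\bibitem{Vereshchagin/Vitanyi:2010}
N.~Vereshchagin and P.~M.~B. Vit\'anyi.
\newblock Rate distortion and denoising of individual data using Kolmogorov complexity.
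\newblock \emph{IEEE Transactions on Information Theory}, 56:3438--3454, 2010.

\bibitem{Vovk:2026a}
V.~Vovk.
\newblock The universal measure of nonstochastic objects.
\newblock arXiv:2608.27098, version of 23 October 2026.

\bibitem{Vovk:2026b}
V.~Vovk.
\newblock The universal measure of probabilistically nonrandom objects.
\newblock arXiv:2609.13513, 2026.

\end{thebibliography}

\end{document}
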